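\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\NSW}{NSW}
\DeclareMathOperator{\image}{Im}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Nash Social Welfare, an Ascending Auction, and Square-Free Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anari, Oveis Gharan, Saberi and Singh proved that the Nash social welfare (NSW) of agents with additive valuations can be approximated within a factor $1/e$ in randomized polynomial time. We give a short elementary proof, based on an auction with a single rule: an agent who spends too little takes an item from a lower bidder if she can, and otherwise scales up her bids. The auction is deterministic, and its guarantee can be brought arbitrarily close to $e^{-1/e}$.

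We also prove their inequality on the square-free coefficients of a stable polynomial by a direct induction, which gives the best possible constant.
\end{abstract}

\section{Introduction}
In the Nash social welfare problem there are $n$ agents and $m$ indivisible items, and item $j$ is worth a rational amount $v_{i,j}\geq 0$ to agent $i$. An allocation is a partition $A=(A_1,\dots,A_n)$ of the items into possibly empty bundles. Writing $v_i(S)=\sum_{j\in S}v_{i,j}$, we seek an allocation maximizing
$$\NSW(A)=\left(\prod_{i=1}^n v_i(A_i)\right)^{1/n}.$$
We denote the maximum by $\OPT$.

The problem is APX-hard \cite{Lee17}. Cole and Gkatzelis \cite{CG15} obtained a constant factor by rounding a market equilibrium, and Cole et al.\ \cite{CDG17} improved the factor to $1/2$. Anari, Oveis Gharan, Saberi and Singh \cite{AOSS17} obtained $1/e$ by combining a saddle-point relaxation, an extension of Gurvits's inequality for stable polynomials, and an approximation scheme for the permanent.

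Two later approaches reach $e^{-1/e}-\eps$. Barman, Krishnamurthy and Vaish \cite{BKV18} maintain an integral market equilibrium. They move items along alternating paths from a least spender and raise the prices in the reachable part of the market; see also \cite{CCG18}. Feng and Li \cite{FL25} apply Shmoys--Tardos rounding to a configuration LP. Feng, Hu and Li \cite{FHL26} replace that LP by a compact program and simplify the analysis. A recent preprint of Viswanathan \cite{Vis26} goes beyond $e^{-1/e}$.

\subsection{Our Contributions}
We give a simpler proof of the main theorem of \cite{AOSS17} (Theorem 1.1 there), in the following stronger form. This form is known from \cite{BKV18}; our contribution is the algorithm and its proof.

\begin{theorem}\label{thm:main}
Let $1/\eps$ be a positive integer. A deterministic algorithm finds, in time polynomial in the input size and $1/\eps$, an allocation $A$ with
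$$\OPT\leq (1+\eps)^2e^{1/e}\cdot\NSW(A).$$
In particular, $\eps=1/3$ gives $\NSW(A)\geq \OPT/e$, since $\frac{16}{9}e^{1/e}<\frac83<e$.
\end{theorem}

The whole proof is in Section~\ref{sec:algorithm} and uses no outside result. Compared with \cite{AOSS17,FL25,FHL26}, there is no relaxation to solve, nothing to round, and no matching to compute. Compared with \cite{BKV18,CCG18}, we make two changes. First, spending is measured against a fixed threshold, so there is no least spender to track. Second, a bid may exceed a price by a factor $1+\eps$, so each agent can act alone and alternating paths are not needed. Every transfer then strictly raises a price, and the running time follows by counting prices.

Several ingredients come from earlier work. The aim of balancing the prices of bundles up to one item, and the fact that this costs a factor $e^{1/e}$, are from \cite{BKV18}. Lemma~\ref{lem:bound} is a version of that fact. Its proof begins, as in \cite{FHL26}, by cutting all bundles at a common level, and then finishes with a product inequality in place of water-filling. A common unit budget appears in \cite{CG15}. Bidding with a small slack is the classical auction method \cite{Ber88,GK06}, which Garg, Husi\'c and V\'egh \cite{GHV19} used to compute fractional equilibria for NSW.

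The technical core of \cite{AOSS17} is an inequality of independent interest (Theorem 1.2 there). Although Theorem~\ref{thm:main} no longer depends on it, we give it a short proof as well.

\begin{theorem}\label{thm:coeff}
Let $m\geq n\geq1$, and let $p(y_1,\dots,y_m)$ be stable and homogeneous of degree $n$, with nonnegative coefficients. Let $Z(p)$ be the sum of the coefficients of its square-free monomials, and let
$$C=\inf\Big\{p(\by):\ \by>0,\ \prod_{j\in S}y_j\geq1\text{ whenever }|S|=n\Big\}.$$
Then, with $0^0=1$,
\begin{equation}\label{eq:coeff}
Z(p)\ \geq\ \frac{n!}{n^n}\,C\ \geq\ \frac{m!\,(m-n)^{m-n}}{m^m\,(m-n)!}\,C\ \geq\ e^{-n}C.
\end{equation}
\end{theorem}

The last two lower bounds on $Z(p)$ are those of \cite{AOSS17}, where they are deduced by convex duality from Gurvits's theorem \cite{Gur08}, the case $m=n$. We use neither duality nor that theorem. Instead we adapt Gurvits's induction, in which one differentiates in a variable and sets it to zero, by averaging over the choice of the variable. The constant $n!/n^n$ is optimal for every $m\geq n$: the example $(y_1+\dots+y_n)^n$ from \cite{AOSS17} has $Z(p)=n!$ and $C=n^n$.

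\section{Preliminaries}
We write $[m]=\{1,\dots,m\}$, $\one=(1,\dots,1)$ and $\partial_j=\partial/\partial y_j$. Inequalities between vectors are coordinatewise. For $S\subseteq[m]$ we put $y^S=\prod_{j\in S}y_j$.

\subsection{Stable Polynomials}
This material is used only in Section~\ref{sec:coeff}. A polynomial is \emph{stable} if it does not vanish at any point whose coordinates all have positive imaginary part. Thus a real stable polynomial in one variable has only real roots. We use the following standard consequence of the theorems of Gauss--Lucas and Hurwitz.

\begin{fact}[{\cite[Lemma 2.4]{Wag11}}]\label{fact:closure}
Differentiating a stable polynomial in one variable, or fixing one variable at a real value, gives a polynomial that is stable or identically zero.
\end{fact}

The next fact is also well known; it is the monotonicity of the barrier function in \cite{MSS15}.

\begin{fact}\label{fact:monotone}
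If $p$ is stable with nonnegative coefficients and $0<\by\leq\one$, then $\frac{\partial_jp}{p}(\by)\geq\frac{\partial_jp}{p}(\one)$.
\end{fact}
\begin{proof}
Suppose all coordinates of $\bz$ have positive imaginary part. Then $\frac{\partial_jp}{p}(\bz)=\sum_\rho\frac1{z_j-\rho}$, summed over the roots of $p$ in its $j$th variable with the others fixed. Each root has $\image\rho\leq0$, so the sum has nonpositive imaginary part. By continuity we may assume $\by<\one$. The rational function $h(s)=\frac{\partial_jp}{p}(\by+s(\one-\by))$ is real and finite on $[0,1]$, and there $h'(s)=\lim_{t\downarrow0}\image h(s+\mathrm{i}t)/t\leq0$. Hence $h(0)\geq h(1)$.
\end{proof}

\section{An Auction Algorithm for NSW Maximization}\label{sec:algorithm}
This section proves Theorem~\ref{thm:main}. If some agent values every item at zero, then all allocations are optimal. Otherwise we normalize so that $v_i([m])=1$ for every $i$, which multiplies the NSW of all allocations by the same factor. Let $\delta$ be the smallest positive $v_{i,j}$ after normalization, and note that $\OPT=0$ or $\OPT\geq\delta$. Put $r=1+\eps$ and $M=(2r/\delta)^n$.

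\subsection{The Auction}
The algorithm maintains an allocation $A$ and a multiplier $a_i\geq1$ for each agent. The \emph{bid} of agent $i$ for item $j$ is $a_iv_{i,j}$. The \emph{price} $\pi_j$ of an item is, at all times, the bid of its current owner. Writing $\pi(S)=\sum_{j\in S}\pi_j$, we therefore have $\pi(A_i)=a_iv_i(A_i)$. The cap $M$ serves only to stop the auction when $\OPT=0$.

\begin{algorithm}[h]
\caption{An Ascending Auction}\label{alg:auction}
\begin{algorithmic}
\State Set $a_i=1$ for all $i$, and give each item to a highest bidder.
\While{some agent $i$ has $\pi(A_i)<1/r$ and $a_i\leq M$}
\State If $a_iv_{i,j}>\pi_j$ for some item $j$, \emph{transfer} one such item to $i$. Otherwise, \emph{raise} $a_i$ to $ra_i$.
\EndWhile
\State Return $A$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariants}
Throughout Algorithm~\ref{alg:auction}:
\begin{enumerate}
\item[(a)] $a_iv_{i,j}\leq r\pi_j$ for all $i$ and $j$;
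\item[(b)] every bundle has price at most $1$ after the removal of at most one item.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements hold initially. Prices never fall, and $a_i$ is raised only when $a_iv_{i,j}\leq\pi_j$ for all $j$, so (a) is preserved.

For (b), the acting agent starts with a bundle of price below $1/r$. After a raise its price is below $1$, and after a transfer its price without the new item is below $1/r$. Any other bundle can only lose an item, and its remaining items keep their prices.
\end{proof}

\subsection{Analysis}
The two invariants give an upper bound on the optimum.

\begin{lemma}\label{lem:bound}
Throughout Algorithm~\ref{alg:auction},
\begin{equation}\label{eq:bound}
\OPT^n\prod_{i=1}^na_i\ \leq\ \big(re^{1/e}\big)^n\prod_{i=1}^n\max\{1,\pi(A_i)\}.
\end{equation}
\end{lemma}
\begin{proof}
In each bundle with $\pi(A_i)>1$, give the item $j$ removed in (b) the discount $d_j=\pi(A_i)-1$. Put $d_j=0$ for all other items. Then $0\leq d_j\leq\pi_j$ by (b), and
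\begin{equation}\label{eq:discount}
\sum_{j=1}^m(\pi_j-d_j)\leq n,\qquad \prod_{j=1}^m(1+d_j)=\prod_{i=1}^n\max\{1,\pi(A_i)\}.
\end{equation}
Let $B$ be an optimal allocation and let $s_i=\sum_{j\in B_i}(\pi_j-d_j)\geq0$. Since $e^x\geq ex$ for all $x$, we have $e^{s_i/e}\geq\max\{1,s_i\}$. Together with (a), this gives
$$\frac{a_iv_i(B_i)}{r}\ \leq\ \pi(B_i)\ =\ s_i+\sum_{j\in B_i}d_j\ \leq\ e^{s_i/e}\Big(1+\sum_{j\in B_i}d_j\Big)\ \leq\ e^{s_i/e}\prod_{j\in B_i}(1+d_j).$$
Multiply over $i$ and apply \eqref{eq:discount}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each multiplier is raised at most $T=1+\lfloor\log_rM\rfloor=O(\frac n\eps\log\frac4\delta)$ times. The price of item $j$ is always one of the numbers $r^tv_{i,j}$ with $i\in[n]$ and $t\in\{0,\dots,T\}$. It never falls, and it strictly rises whenever $j$ is transferred. So there are at most $nT$ raises and $mn(T+1)$ transfers. All numbers involved are rationals of polynomial length, so the running time is polynomial.

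Suppose that at the end $\pi(A_i)\geq1/r$ for every $i$. Then $\max\{1,\pi(A_i)\}\leq r\pi(A_i)=ra_iv_i(A_i)$. The multipliers cancel in \eqref{eq:bound}, leaving $\OPT\leq r^2e^{1/e}\NSW(A)$.

Otherwise some agent $k$ ends with $\pi(A_k)<1/r$ and $a_k>M$. In the product on the right of \eqref{eq:bound}, the $k$th factor is $1$. For $i\neq k$ the $i$th factor is at most $a_i$, because $a_i\geq1$ and $v_i(A_i)\leq1$. Hence $\OPT^n\leq(2r)^n/a_k<\delta^n$. So $\OPT=0$ and every allocation is optimal.
\end{proof}

\section{A Sharp Generalization of Gurvits's Theorem}\label{sec:coeff}
We derive Theorem~\ref{thm:coeff} from the following statement, whose hypothesis is better suited to induction.

\begin{proposition}\label{prop:cube}
Let $p(y_1,\dots,y_m)$ be stable and homogeneous of degree $n\geq1$, with nonnegative coefficients, and let $C>0$. If $p(\by)\geq Cy_1\cdots y_m$ for all $0<\by\leq\one$, then $Z(p)\geq\frac{n!}{n^n}C$.
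\end{proposition}

Put $g_1=1$ and $g_k=(1-1/k)^{k-1}$ for $k\geq2$. These numbers decrease to $1/e$, and $g_1\cdots g_k=k!/k^k$.

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
We may assume $C>0$. Let $0<\by\leq\one$ and $P=y_1\cdots y_m$. Since $y^S\geq P$ for every $S$, the point $P^{-1/n}\by$ is feasible in the definition of $C$. By homogeneity $p(\by)\geq CP$, so Proposition~\ref{prop:cube} gives the first inequality of \eqref{eq:coeff}. The other two amount to $g_1\cdots g_n\geq g_{m-n+1}\cdots g_m\geq e^{-n}$.
\end{proof}

It remains to prove the proposition. We use a variant of Gurvits's univariate estimate \cite{Gur08}, in which the lower bound is assumed only on $(0,1]$.

\begin{lemma}\label{lem:univariate}
Let $n\geq2$ and $K>0$. Let $f$ be a real-rooted polynomial of degree at most $n$ with nonnegative coefficients, such that $f(t)\geq Kt$ on $(0,1]$. If $0<\theta\leq\min\{1,f'(1)/f(1)\}$, then $f'(0)\geq g_n\theta K$.
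\end{lemma}
\begin{proof}
If $f(0)=0$, then $f'(0)=\lim_{t\downarrow0}f(t)/t\geq K$. Otherwise $f(t)=f(0)\prod_{l=1}^n(1+b_lt)$ with all $b_l\geq0$. Let $b$ be the average of the $b_l$. By concavity,
$$\theta\leq\frac{f'(1)}{f(1)}=\sum_{l=1}^n\frac{b_l}{1+b_l}\leq\frac{nb}{1+b},$$
so $\theta=nbt/(1+bt)$ for some $t\in(0,1]$. For this $t$, AM-GM gives $Kt\leq f(t)\leq f(0)(1+bt)^n$. Therefore
\[f'(0)=nbf(0)\geq\frac{Knbt}{(1+bt)^n}=K\theta\Big(1-\frac\theta n\Big)^{n-1}\geq g_n\theta K.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
We induct on $n$. For $n=1$ we have $Z(p)=p(\one)\geq C$. For $n\geq2$, put
$$q_j=\partial_jp\big|_{y_j=0},\qquad\theta_j=\frac{\partial_jp(\one)}{p(\one)}.$$
Euler's identity gives $\sum_j\theta_j=n$. The number $Z(q_j)$ is the sum of the coefficients of those square-free monomials of $p$ that contain $y_j$. Hence $Z(q_j)\leq Z(p)$ and $\sum_jZ(q_j)=nZ(p)$. It is therefore enough to show that, for every $j$,
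\begin{equation}\label{eq:step}
Z(q_j)\geq\min\{1,\theta_j\}\,\frac{n!}{n^n}\,C.
\end{equation}
Indeed, if some $\theta_j\geq1$ we use \eqref{eq:step} for that $j$, and otherwise we sum \eqref{eq:step} over all $j$.

Let $\theta=\min\{1,\theta_j\}$; we may assume $\theta>0$. Fix $y_k\in(0,1]$ for all $k\neq j$, and let $f$ be $p$ as a function of $y_j$. It is nonzero, so it is real-rooted by Fact~\ref{fact:closure}, and $f'(1)/f(1)\geq\theta_j$ by Fact~\ref{fact:monotone}. Lemma~\ref{lem:univariate} with $K=C\prod_{k\neq j}y_k$ gives
$$q_j\big((y_k)_{k\neq j}\big)=f'(0)\geq g_n\theta C\prod_{k\neq j}y_k.$$
In particular $q_j\neq0$, so $q_j$ is stable by Fact~\ref{fact:closure}. It is homogeneous of degree $n-1$ with nonnegative coefficients, so the induction hypothesis gives $Z(q_j)\geq g_1\cdots g_{n-1}\cdot g_n\theta C$. This is \eqref{eq:step}.
\end{proof}

\end{document}
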